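# Compression Limits for Random Vectors with Arbitrary Linear Covariance Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complex random vectors whose covariance matrix lies in an arbitrary subspace of Hermitian matrices are considered. The least number $K^\star$ of linear observations that preserves their second-order statistics is characterized by two quantities: the dimension $S$ of the subspace, and the largest ratio $\lambda$ of dimension to maximal rank among the subspaces of its complex span. For every subspace, $K^\star$ lies between $\max\{\sqrt S,\lambda\}$ and $17/8$ times this value, rounded up. It equals $\lceil\sqrt S\,\rceil$ when $\lambda\le\sqrt S/4$, and it is always $\lambda+O(S/\lambda)$, with an error term of optimal order. The characterization extends to analytic non-linear parameterizations.

Stability is also established. After a change of coordinates, a logarithmic overhead suffices for every subspace. For subspaces of small leverage, an analogue of Gordon's escape theorem holds with sharp constants for every prior set, and it bounds the estimation error in terms of the distance to the compression limit.

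## I. Preliminaries

Let $x\in\mathbb C^L$ be a zero-mean random vector whose covariance matrix $\Sigma$ belongs to a known real subspace $\mathcal S$ of Hermitian matrices, of dimension $S\ge1$. A sampler $\Phi\in\mathbb C^{K\times L}$ delivers
$$y=\Phi x,\qquad \mathrm E\,yy^H=\Phi\Sigma\Phi^H .$$
We ask how large the compression ratio $\rho=L/K$ can be if $\Sigma$ must remain recoverable, and how accurately $\Sigma$ can be estimated below that limit.

### A. Beyond Parameter Counting

Since $\Phi\Sigma\Phi^H$ has $K^2$ real degrees of freedom, $K\ge\sqrt S$ is necessary. Romero, López-Valcarce and Leus [1] studied subspaces of Toeplitz matrices, and their theorem on dense samplers states that this count is also sufficient in the non-periodic case.

For other subspaces the count can fail badly. If the unknown entries fill one row and one column of $\Sigma$, then $S=2L-1$, as in the Toeplitz case. Yet no compression is possible, because $e_1v^H+ve_1^H$ is invisible whenever $\Phi v=0$. In this example, many parameters are carried by matrices of low rank. We show that, up to a small constant factor, this is the only obstruction.

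### B. Related Work and Contributions

General linear parameterizations are classical in covariance matching [2], but compression has been analyzed one structure at a time. Examples are Toeplitz matrices [1], graph-stationary signals [3], matrices with distributed sparsity [4] and sparse diagonal matrices [5]. The last two works obtain a square-root scaling up to logarithmic factors. Arbitrary linear families were treated in [6], in a more informative model where each query returns a whole matrix-vector product. For subspaces defined by a zero pattern, the problem is tied to tensor codes and bipartite rigidity [7].

The contributions of this paper are the following:

- The compression limit of every covariance subspace is found up to a factor $17/8$. It is found exactly if $\lambda\le\sqrt S/4$, and asymptotically if $\lambda/\sqrt S\to\infty$ (Theorem 1).
- The limit of an analytic non-linear model is, within one observation, that of its tangent space (Corollary 1).
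- In suitable coordinates, every subspace has a stable sampler within a logarithmic factor of the limit (Theorem 2).
- For subspaces of small leverage, $K$ Gaussian observations obey a sharp bound of the form known for $K^2$ independent Gaussian measurements of $\Sigma$ (Theorem 3).

Several ideas are borrowed. Tangent spaces to rank strata were used by Cohen and Moshkovitz [8] to compare notions of tensor rank. Appendix C develops a two-sided version of the stationarity arguments for secant varieties in [9], [10]. Lemma 2 uses operator scaling [11]. Theorem 3 is modeled on Gordon's theorem [12], and Lemma 3 is of the type proved in [13]. Related reductions to Gaussian models appear in ellipsoid fitting [14], [15].

### C. Notation

The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\langle A,B\rangle=\operatorname{tr}A^HB$. The complex span of $\mathcal S$ is $\mathcal S_{\mathbb C}$, which has complex dimension $S$. For a space $\mathcal U$ of matrices, $\operatorname{rank}\mathcal U$ is the largest rank of its elements. A *Gaussian sampler* has independent $\mathcal{CN}(0,1)$ entries. The letter $C$ denotes absolute constants, which may change between occurrences.

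### D. Paper Structure

Sec. II introduces the quantities that govern compression. Sec. III presents the main theorem, which is applied in Sec. IV. Stability and estimation error are treated in Secs. V and VI. Secs. VII and VIII close the paper, and the longer proofs follow as appendices.

## II. Theoretical Framework

We adopt the admissibility criterion of [1], without the Toeplitz assumption.

**Definition 1.** A matrix $\Phi$ is an *$\mathcal S$-covariance sampler* if $A\mapsto\Phi A\Phi^H$ is injective on $\mathcal S$. The least number of rows of such a matrix is $K^\star=K^\star(\mathcal S)$.

The maximum compression ratio is therefore $L/K^\star$. The two occurrences of $\Phi$ may be treated as unrelated.

**Lemma 1.** *An $\mathcal S$-covariance sampler is also injective on $\mathcal S_{\mathbb C}$. Moreover, if $A\mapsto\Phi A\Psi^T$ is injective on $\mathcal S_{\mathbb C}$ for some $\Phi,\Psi\in\mathbb C^{K\times L}$, then almost every $K\times L$ matrix is an $\mathcal S$-covariance sampler.*

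*Proof.* For the first claim, separate Hermitian and skew-Hermitian parts. For the second, some $S\times S$ minor of the map is a non-zero polynomial $p(\Phi,\Psi)$. The substitution $(\Phi,\Psi)=(X+\jmath Y,X-\jmath Y)$ is invertible, so it gives a non-zero polynomial in $(X,Y)$. Its real zeros form a null set. ∎

**Definition 2.** The *low-rank density* and the *leverage* of $\mathcal S$ are
$$\lambda=\max_{\{0\}\ne\mathcal U\subset\mathcal S_{\mathbb C}}\frac{\dim\mathcal U}{\operatorname{rank}\mathcal U},\qquad \kappa=\|Q\|,\quad Q=\sum_{s=1}^SA_s^2,$$
where $\mathcal U$ ranges over complex subspaces and $\{A_s\}$ is any orthonormal basis of $\mathcal S$.

Neither quantity increases on passing to a subspace of $\mathcal S$. Like $K^\star$, the density is unchanged by an invertible change of coordinates $x\mapsto Tx$. The leverage depends on the coordinates but is easy to compute. In the best coordinates the two are comparable.

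**Lemma 2.** *With $T$ ranging over invertible matrices,*
$$\lambda/2\le\inf_T\kappa(T\mathcal ST^H)\le2\lambda .$$

*Proof.* See Appendix A. ∎

## III. Design of Covariance Samplers

### A. Linear Parameterizations

**Theorem 1.** *For every subspace $\mathcal S$ of Hermitian matrices:*

1. $\max\{\sqrt S,\lambda\}\le K^\star\le\big\lceil\tfrac{17}{8}\max\{\sqrt S,\lambda\}\big\rceil$.
2. *If $\lambda\le\sqrt S/4$, and in particular if $\kappa\le\sqrt S/8$, then $K^\star=\lceil\sqrt S\,\rceil$.*
3. $\lambda\le K^\star\le\lambda+3S/\lambda+2$.

*For each $K\ge K^\star$, almost every $\Phi\in\mathbb C^{K\times L}$ is an $\mathcal S$-covariance sampler.*

*Proof.* See Appendices B and C. ∎

The lower bounds hold for all samplers, dense or sparse. They rest on Flanders' theorem [16]: a space of $q\times m$ complex matrices of rank at most $r$, with $q\le m$, has dimension at most $mr$.

Two examples limit the possible improvements. First, for $q\le m$, take
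$$\mathcal S=\left\{\begin{bmatrix}0&X\\X^T&0\end{bmatrix}:X\in\mathbb R^{q\times m}\right\}.$$
Here $S=qm$ and, by Flanders' theorem, $\lambda=m/2$. A covariance sampler has $K\ge\sqrt S\ge q$. The compressed matrices have the form $\Phi_1Y+Y'\Phi_1^H$, where $\Phi_1$ consists of the first $q$ columns of $\Phi$. Hence $qm\le2Kq-q^2$, that is,
$$K^\star\ge\frac{m+q}{2}=\lambda+\frac{S}{4\lambda}.$$
The error term in part 3 thus has the right order. The example also shows that $1/4$ in part 2 cannot be replaced by any constant above $1/2$.

Second, take all block-diagonal Hermitian matrices with two $m\times m$ blocks. If $\Phi[u^T,v^T]^T=0$, then $uu^H\oplus(-vv^H)$ is invisible. Hence $K^\star=2m$, whereas $\sqrt S=\sqrt2\,m$ and $\lambda=m$ (see Sec. IV-B). The constant in part 1 is therefore at least $\sqrt2$.

### B. Non-Linear Parameterizations

Let $\theta\mapsto\Sigma(\theta)$ be real analytic on a connected open subset of $\mathbb R^S$. Assume that its differential is injective somewhere, and hence almost everywhere. At such points let $\mathcal S_\theta$ be the image of the differential, and set $K_0=\min_\theta K^\star(\mathcal S_\theta)$. By analyticity of the relevant minors, almost every $\theta$ attains this minimum.

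**Corollary 1.** *If $K<K_0$, then for every $\Phi$ and almost every $\theta$, the matrix $\Phi\Sigma(\theta)\Phi^H$ does not determine $\Sigma(\theta)$ within the model. If $K>K_0$, it does for almost every $(\Phi,\theta)$.*

*Proof.* If $K<K_0$, the differential of $\psi(\theta)=\Phi\Sigma(\theta)\Phi^H$ is nowhere injective. Its rank is locally constant almost everywhere, and the constant rank theorem gives a curve of indistinguishable covariance matrices.

If $K>K_0$, form $\psi$ from the first $K_0$ rows. For almost every choice of these rows, $\psi$ is an immersion outside a proper analytic subset $\mathcal Z$. The set $\psi(\mathcal Z)$ has zero $S$-dimensional Hausdorff measure, so almost every $\theta$ satisfies $\psi(\theta)\notin\psi(\mathcal Z)$. The fiber through such a $\theta$ is discrete, hence countable. Almost every further row $\phi$ satisfies $\phi(\Sigma(\theta')-\Sigma(\theta))\phi^H\ne0$ for all $\theta'$ in this fiber with $\Sigma(\theta')\ne\Sigma(\theta)$. ∎

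## IV. Notable Covariance Subspaces

### A. Multichannel Stationary Fields

An $m$-channel stationary field on an $L_1\times\dots\times L_d$ grid has $S=m^2\prod_i(2L_i-1)$. In one dimension with one channel, $Q$ is diagonal with entries $\sum_b(L-|a-b|)^{-1}\le1+\log L$. Taking Kronecker products gives $\kappa\le m\prod_i(1+\log L_i)$. Therefore, for every $m$,
$$K^\star=\Big\lceil m\prod_i\sqrt{2L_i-1}\Big\rceil\qquad\text{whenever}\qquad\prod_i\frac{\sqrt{2L_i-1}}{1+\log L_i}\ge8 .$$

### B. Covariance Graphs and Graphical Models

Suppose that the off-diagonal entries of $\Sigma$ vanish outside a known graph with $E$ edges and maximum degree $\Delta$. Then $S=L+2E$ and $\lambda=\Delta+1$. Indeed, one row gives $\lambda\ge\Delta+1$. Conversely, by Meshulam's theorem [17], the $\dim\mathcal U$ lexicographically leading positions of a matrix space $\mathcal U$ can be covered by $\operatorname{rank}\mathcal U$ rows and columns. Each of these contains at most $\Delta+1$ allowed positions.

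Thus $K^\star$ has order $\sqrt{L+2E}+\Delta$ for every graph, and
$$K^\star=\big\lceil\sqrt{L+2E}\,\big\rceil\qquad\text{whenever}\qquad16(\Delta+1)^2\le L+2E .$$

If the zeros are imposed on $\Sigma^{-1}$ instead, the tangent space is $\Sigma\mathcal S\Sigma$. This is congruent to $\mathcal S$, so Corollary 1 applies with the same limit.

## V. Stable Covariance Samplers

Estimation from finitely many realizations requires a lower bound on $\|\Phi A\Phi^H\|_F$. The first result applies to every subspace.

**Theorem 2.** *Let $0<\delta<1/2$ and $K\ge C(\sqrt S+\kappa)\log(S/\delta)$. With probability at least $1-\delta$, a Gaussian sampler satisfies*
$$\|\Phi A\Phi^H\|_F\ge\tfrac14K\|A\|_F\qquad\text{for all }A\in\mathcal S .$$

*Proof.* See Appendix D. ∎

By Lemma 2 and Theorem 1, there are coordinates in which $\sqrt S+\kappa\le4K^\star$. In those coordinates, $CK^\star\log(S/\delta)$ observations suffice.

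For small leverage, both the logarithm and the loss in the constants can be removed, and arbitrary further prior information can be included. Let $\mathcal B$ be the Frobenius unit ball of $\mathcal S$. For non-empty $\mathcal T\subset\mathcal B$, define
$$W(\mathcal T)=\sup_z\ \mathrm E\sup_{A\in\mathcal T}\sum_kz_k\big(\xi_k^HA\xi_k-\operatorname{tr}A\big),$$
where the $\xi_k\sim\mathcal{CN}(0,I_L)$ are independent and $z$ ranges over real unit vectors of any length. The process inside the supremum has covariance $\langle A,A'\rangle$. The central limit theorem and the Cauchy–Schwarz inequality therefore give
$$w(\mathcal T)\le W(\mathcal T)\le\sqrt S,\tag{1}$$
where $w$ is the usual Gaussian width.

**Theorem 3.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If $K\ge C_\varepsilon(1+\kappa)^2\log^6(2L)$ and $\mathcal T\subset\mathcal B$, then with probability at least $1-\varepsilon$ a Gaussian sampler satisfies*
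$$\|\Phi A\Phi^H\|_F\ge K\|A\|_F-W(\mathcal T)-\varepsilon K\qquad\text{for all }A\in\mathcal T.\tag{2}$$
*In particular, with that probability, the least singular value of $A\mapsto\Phi A\Phi^H$ on $\mathcal S$ is at least $(1-\varepsilon)K-\sqrt S$.*

*Proof.* See Appendix E. ∎

No relation between $S$ and $K^2$ is assumed. The set $\mathcal T$ may consist of the normalized differences of a non-linear model, or of the unit descent directions of a convex program.

Both leading constants in (2) are optimal. A single traceless unit matrix has $W=0$ and $\mathrm E\|\Phi A\Phi^H\|_F^2=K^2$. The unit sphere of the diagonal matrices of size $K^2+1$ has $W\le\sqrt{K^2+1}$ and contains an invisible matrix for every $\Phi$.

## VI. Asymptotic Regime

It was suggested in [1] that estimation should perform well when the compression ratio is well below its maximum. Theorem 3 quantifies this. Let $\rho_0=L/\sqrt S$, and let $\hat\Sigma\in\mathcal S$ be the least-squares fit to the sample covariance of $n$ independent realizations of $y$, with $x\sim\mathcal{CN}(0,\Sigma)$.

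**Corollary 2.** *Suppose that $K/((1+\kappa)^2\log^6(2L))\to\infty$, $\rho\to\infty$ and $\limsup\rho/\rho_0<1$. With probability tending to one, a Gaussian sampler satisfies*
$$\mathrm E\|\hat\Sigma-\Sigma\|_F^2\le(1+o(1))\,\frac Sn\,\frac{\rho^2}{(1-\rho/\rho_0)^2}$$
*for all $n$ and all $\Sigma\in\mathcal S$ with $0\preceq\Sigma\preceq I$.*

*Proof.* Along any unit Hermitian direction, the sample covariance has variance at most $\|\Phi\|^4/n=(1+o(1))L^2/n$. Sum over an orthonormal basis of $\Phi\mathcal S\Phi^H$, and divide by the squared singular value in Theorem 3. ∎

The factor $\rho^2$ cannot be improved in general. Consider the circulant subspace, which is diagonal in the Fourier basis. Let $P$ be the projector onto the row space of any sampler, written in that basis. At $\Sigma=I$, the Fisher information has diagonal entries $nP_{ii}^2$, and $\sum_iP_{ii}\le K$. Every unbiased estimator therefore has mean squared error at least
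$$\sum_i\frac1{nP_{ii}^2}\ge\frac Sn\rho^2 .$$
This matches Corollary 2, constant included, as $\rho/\rho_0\to0$.

## VII. Discussion

The achievability results concern dense complex samplers, with no periodicity constraint. When $\lambda$ is comparable to $\sqrt S$ and exceeds $\sqrt S/4$, Theorem 1 determines $K^\star$ only up to a constant factor. The hypothesis of Theorem 3 is quadratic in $\kappa$, while that of Theorem 2 is linear. We have not determined whether the sharp constants persist under the weaker hypothesis.

## VIII. Conclusions

The compressibility of a linear covariance structure is governed by its dimension and its low-rank density. Parameter counting is exact when the density is small, and the density itself gives the asymptotic limit when it is large. Almost every sampler of the minimal size is admissible. For small leverage, Gaussian samplers remain stable at any fixed fraction of the maximum compression ratio.

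## Appendix A: Proof of Lemma 2

The tangent space at $A$ to the manifold of matrices of rank $r=\operatorname{rank}A$ is $\{AX+YA\}$. Its elements have rank at most $2r$.

Let $A\in\mathcal U$ have rank $r=\operatorname{rank}\mathcal U$, and let $P,P'$ project onto the ranges of $A,A^H$. For $B\in\mathcal U$, the matrix $A+tB$ has rank $r$ for small $t$. Hence $(I-P)B(I-P')=0$, and so $\|B\|_F^2\le\|PB\|_F^2+\|BP'\|_F^2$.

Every orthonormal basis $\{B_s\}$ of $\mathcal S_{\mathbb C}$ satisfies $\sum B_sB_s^H=\sum B_s^HB_s=Q$. Choosing one that extends a basis of $\mathcal U$ gives
$$\dim\mathcal U\le\operatorname{tr}PQ+\operatorname{tr}P'Q\le2r\kappa .$$
Thus $\lambda\le2\kappa$ in all coordinates.

For the other inequality, fix $\kappa_0>2\lambda$ and consider
$$h(M)=\tfrac12\log\det\big[\operatorname{tr}(MA_sMA_t)\big]_{s,t}-\kappa_0\log\det M,\qquad0\prec M\preceq I .$$
Write $M=U\operatorname{diag}(e^{-x_i})U^H$ with $x_1\ge\dots\ge x_L\ge0$. By the Cauchy–Binet formula, the first determinant equals
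$$\sum_J|p_J(U)|^2\exp\Big(-\sum_{(i,j)\in J}(x_i+x_j)\Big).$$
Here $J$ ranges over sets of $S$ matrix positions, and $p_J(U)$ is the corresponding minor of the vectorized matrices $U^HA_sU$.

Call $J$ *good* if, for every $r$, at most $2\lambda r$ of its positions have $\min(i,j)\le r$. For given $U$, select independent positions greedily in decreasing order of $\min(i,j)$. The number selected with $\min(i,j)\le r$ is the dimension of the subspace of $U^H\mathcal S_{\mathbb C}U$ vanishing on $\{i,j>r\}$. That subspace has rank at most $2r$. Hence some good $J$ has $p_J(U)\ne0$, and by compactness $\sum_{J\text{ good}}|p_J(U)|^2$ is bounded away from zero.

For good $J$, summation by parts gives $\sum_{(i,j)\in J}(x_i+x_j)\le4\lambda\sum_ix_i$. Therefore $h(M)\ge(\kappa_0-2\lambda)\sum_ix_i-\text{const}$, and $h$ has a minimizer $M$.

For a unit vector $u$, the path $M^{1/2}(I-tuu^H)M^{1/2}$ is feasible for small $t\ge0$. The derivative of $h$ along it at $t=0$ is $\kappa_0-u^HQ'u$, where $Q'$ is the matrix $Q$ of $M^{1/2}\mathcal SM^{1/2}$. This derivative is non-negative, so $\|Q'\|\le\kappa_0$. ∎

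## Appendix B: Proof of Theorem 1, Parts 1 and 2

The last assertion of the theorem follows from Lemma 1. By the same lemma, a covariance sampler maps each $\mathcal U\subset\mathcal S_{\mathbb C}$ injectively to a space of $K\times K$ matrices of rank at most $\operatorname{rank}\mathcal U$. Flanders' theorem gives $K\ge\lambda$, and counting dimensions gives $K\ge\sqrt S$.

For the upper bounds, let $\mathcal X_r=\{A\in\mathcal S_{\mathbb C}:\operatorname{rank}A=r\}$ for $r\ge1$. At a smooth point, the tangent space to $\mathcal X_r$ is a subspace of $\mathcal S_{\mathbb C}$ of rank at most $2r$. Hence
$$\dim\mathcal X_r\le\min\{S,2\lambda r\}.\tag{3}$$

Fix $A=UV^T\in\mathcal X_r$, with $U,V$ of size $L\times r$. The linear map $(\Phi,\Psi)\mapsto(X,Y)=(\Phi U,\Psi V)$ is onto, and $\Phi A\Psi^T=XY^T$. The pairs with $\operatorname{rank}X=a$ and $XY^T=0$ have codimension
$$(K-a)(r-a)+Ka=Kr-a(r-a).$$
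Since $a\le K$, the set $\{(\Phi,\Psi):\Phi A\Psi^T=0\}$ has codimension at least
$$c(r)=\begin{cases}Kr-r^2/4,&r\le2K,\\K^2,&r\ge2K.\end{cases}$$

Suppose that $c(r)\ge\min\{S,2\lambda r\}$ for all $r$. By (3), the triples $(A,\Phi,\Psi)$ with $A\in\mathcal X_r$ and $\Phi A\Psi^T=0$ form a set of dimension at most $2KL$. Its projection to $(\Phi,\Psi)$ has fibers of positive dimension, since $A$ can be rescaled. The projection therefore has dimension below $2KL$. A generic pair avoids these projections for all $r$, and Lemma 1 gives $K^\star\le K$.

On $[0,\infty)$, the function $c$ is concave and non-decreasing, with $c(0)=0$. For part 1, let $\mu=\max\{\sqrt S,\lambda\}$ and $K\ge17\mu/8$. Then $c(\mu/2)\ge\mu^2$, so $c(r)\ge\min\{\mu^2,2\mu r\}$. For part 2, take $K=\lceil\sqrt S\,\rceil\ge4\lambda$ and use $c(r)\ge\min\{K^2,Kr/2\}$. The condition on $\kappa$ implies the one on $\lambda$ by Lemma 2. ∎

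## Appendix C: Proof of Theorem 1, Part 3

Regard $A\in\mathcal S_{\mathbb C}$ as the bilinear form $A(f,g)=f^TAg$. For $k<K^\star\le L$, take generic vectors $f_1,\dots,f_k$ and $g_1,\dots,g_k$, with spans $F$ and $G$. Let $\mathcal N$ and $\mathcal I$ be the kernel and image of
$$e(A)=[A(f_i,g_j)]_{i,j}.$$
By Lemma 1, $\mathcal N\ne\{0\}$. Define
$$F^0=\{f\in F:A(f,\cdot)=0\ \ \forall A\in\mathcal N\},\qquad G^0=\{g\in G:A(\cdot,g)=0\ \ \forall A\in\mathcal N\}.$$
The spaces $\mathcal N,F^0,G^0$ depend only on $(F,G)$. On a Zariski-open set, they have constant dimension and vary algebraically. In particular, each $A\in\mathcal N$ extends locally to a holomorphic family of kernel elements. Let $q=q_k$ and $r=r_k$ be the codimensions of $F^0$ in $F$ and of $G^0$ in $G$.

Set $k_0=\lceil\lambda+S/\lambda\rceil\ge2\sqrt S$. We may assume $K^\star>k_0$. We show that $q_k+r_k$ is strictly decreasing on $k_0\le k<K^\star$.

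**Step 1: the codimensions are small.** Move $f_i$ to $f_i+tv$ and differentiate a family of kernel elements through $A\in\mathcal N$. The derivative $\dot A\in\mathcal S_{\mathbb C}$ satisfies
$$e(\dot A)=-e_i\,[A(v,g_1),\dots,A(v,g_k)],\tag{4}$$
where $e_i$ is the $i$th coordinate vector. As $A$ and $v$ vary, the row vectors in (4) span the annihilator of $G^0$. Together with the symmetric statement, this shows that $\mathcal I$ contains every form on $F\times G$ that vanishes on $F^0\times G^0$. Hence $k(q+r)-qr\le\dim\mathcal I<S$, which implies
$$q,r<S/k\le k/4.\tag{5}$$

**Step 2: they do not increase.** Suppose $k+1<K^\star$, and add generic vectors $f_{k+1},g_{k+1}$ to obtain $F_+,G_+$. The kernel can only shrink, so $F^0\subset F\cap F_+^0$. By (5), $F_+^0\ne\{0\}$. Since $F$ is a generic hyperplane of $F_+$, the intersection has codimension $q_{k+1}$ in $F$. Thus $q_{k+1}\le q_k$, and equality forces $F^0=F\cap F_+^0$. The same holds for $r_k$.

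Assume from now on that $q_{k+1}=q_k$ and $r_{k+1}=r_k$. We derive a contradiction.

**Step 3: equality forces linearity.** Generically, $f_1,\dots,f_q$ span a complement of $F_+^0$ in $F_+$. For each $i>q$ there is thus a unique $c_i\in\operatorname{span}(f_1,\dots,f_q)$ with $f_i-c_i\in F_+^0$. It is a rational function of all the vectors.

By (5), there are at least two indices above $q$. By Step 2 and symmetry, $c_i$ can be computed after deleting any one $f_l$ with $l>q$, $l\ne i$, together with any one $g_j$. Hence $c_i$ depends only on $f_1,\dots,f_q$ and $f_i$.

Fix generic $f_1,\dots,f_q$ and write $c_i=c(f_i)$. The function $c$ is the same for all $i$, by symmetry. Replacing $f_{q+1}$ by $f_{q+1}+f_{q+2}$ does not change $F_+$, so $c(x+x')=c(x)+c(x')$ as an identity of rational maps. Differentiating in $x$ shows that $c$ has constant derivative, so it is linear.

Fix $g_1,\dots,g_r$ as well, and let $d$ be the analogous linear map. The ranges $V$ of $I-c$ and $V'$ of $I-d$ have codimensions at most $q$ and $r$. For generic values of the remaining vectors, $F^0$ and $G^0$ have the bases
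$$f_i'=f_i-c(f_i)\quad(q<i\le k),\qquad g_j'=g_j-d(g_j)\quad(r<j\le k).$$

**Step 4: every $A\in\mathcal N$ vanishes on $V\times V'$.** Suppose that $A(v,v')\ne0$ with $v\in V$ and $v'\in V'$. Fix $i>q$ and $j>r$. Move only $f_i$ and $g_j$, so that $f_i'$ becomes $f_i'+sv$ and $g_j'$ becomes $g_j'+tv'$.

Let $A_{s,t}$ be a family of kernel elements through $A$. It annihilates the moved bases on the left and on the right, respectively. Its restriction to the original $F^0\times G^0$ therefore vanishes except for the entry
$$A_{s,t}(f_i',g_j')=st\,A_{s,t}(v,v'),$$
which is non-zero for small $s,t\ne0$. Since $i,j$ are arbitrary, $\mathcal I$ restricts onto all forms on $F^0\times G^0$. By Step 1, $\dim\mathcal I=k^2>S$, which is impossible.

**Step 5: a dense subspace of low rank.** The space
$$\mathcal U=\{A\in\mathcal S_{\mathbb C}:A(V,V')=0\}$$
has rank at most $q+r$. By Step 4, it contains $\mathcal N$ for all generic values of the unfixed vectors. In particular, $q+r>0$. It also contains the derivatives in (4) for $i>q$, and their analogues for $j>r$.

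The images of these two families under $e$ span spaces of dimensions $(k-q)r$ and $(k-r)q$. These spaces meet only in zero: a form in both would vanish whenever its first argument is in $F^0$ or among $f_1,\dots,f_q$. Since $\mathcal U$ also contains the non-zero kernel,
$$\lambda(q+r)\ge\dim\mathcal U>k(q+r)-2qr .$$
By (5), this gives $k<\lambda+\max\{q,r\}<\lambda+S/k\le\lambda+S/\lambda$, contradicting $k\ge k_0$.

Thus $q_k+r_k$ decreases strictly, and
$$K^\star-1-k_0\le q_{k_0}+r_{k_0}<2S/\lambda .$$
Part 3 follows. ∎

## Appendix D: Proof of Theorem 2

We first bound a one-sided sketch. Let $B_1,\dots,B_S$ be orthonormal complex matrices and let $\phi$ be a Gaussian row. The matrix $X=[\phi B_sB_t^H\phi^H]_{s,t}$ is positive semidefinite. Wick's formula gives $\mathrm EX=I$ and $\mathrm EX^2\preceq vI$, where $v=1+\|\sum_sB_s^HB_s\|$. Hence $\mathrm Ee^{-tX}\preceq e^{-t+t^2v/2}I$ for $t\ge0$.

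By the matrix Laplace transform bound [18], a Gaussian matrix $\Psi$ with $k$ rows satisfies
$$\|\Psi B\|_F^2\ge\tfrac k2\|B\|_F^2\qquad\text{for all }B\in\operatorname{span}\{B_s\},\tag{6}$$
except with probability $Se^{-k/(8v)}$.

Take disjoint groups $\Phi_1,\Phi_2$ of $k=\lfloor K/2\rfloor$ rows. By (6) with $v=1+\kappa$, the matrices $A_s\Phi_2^H/\sqrt k$ have Gram matrix at least $I/2$. An orthonormal basis $\{B_s\}$ of their span then satisfies
$$\Big\|\sum_sB_s^HB_s\Big\|\le\frac2k\|\Phi_2Q\Phi_2^H\|\le C\Big(\frac Sk+\kappa\Big).$$
The last step uses $\operatorname{tr}Q=S$ and fails with probability at most $e^{-k}$.

Apply (6) to this span and to $\Phi_1$. Under the hypothesis on $K$, the three failure probabilities sum to at most $\delta$. We obtain $\|\Phi_1A\Phi_2^H\|_F\ge k\|A\|_F/2$ on $\mathcal S$. This block and its adjoint both occur in $\Phi A\Phi^H$, and $k/\sqrt2\ge K/4$. ∎

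## Appendix E: Proof of Theorem 3

We split each matrix into a part carrying its large eigenvalues, a part of small operator norm, and a negligible remainder. The first is controlled by a union bound, and the second by comparison with a Gaussian process.

Fix a small $\varepsilon$. It suffices to prove (2) with $C\varepsilon$ in place of $\varepsilon$. We may assume that $\mathcal T$ is countable and that $W=W(\mathcal T)\le K$. Put
$$Y(A)=\Phi A\Phi^H-(\operatorname{tr}A)I,\qquad\gamma=C\sqrt{1+\kappa}\,\log^{3/2}(2L).$$
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $K/\gamma^4\to\infty$, and the implied bounds depend only on $\varepsilon$.

### A. Tools

Let $\gamma_2$ be Talagrand's functional [19] for the operator norm. Up to constants, it does not increase under inclusions or contractions. If two metrics on $N$ points satisfy $d\le a+bd'$, then truncating an admissible sequence gives
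$$\gamma_2(d)\le C\big(a\sqrt{\log N}+b\,\gamma_2(d')\big).\tag{7}$$

For independent standard normal $g_s$, we have $\mathrm E\|\sum g_sA_s\|\le\sqrt{2\kappa\log2L}$ [18]. The dual Sudakov inequality and Dudley's integral [20], with the volumetric bound below scale $1/L$, give
$$\log N(\mathcal B,\|\cdot\|,\tau)\le\gamma^2/\tau^2,\qquad\gamma_2(\mathcal B)\le\gamma,\tag{8}$$
where $N(\cdot)$ is the covering number.

We use [21, Thm. 3.1] in the following form. Let $\mathcal M$ be a set of linear maps, $\xi$ a standard Gaussian vector and $u\ge1$. Put $d=\sup_{\mathcal M}\|M\|_F$ and $h=\gamma_2(\mathcal M)+u\sup_{\mathcal M}\|M\|$. With probability at least $1-2e^{-u^2}$,
$$\sup_{M\in\mathcal M}\big|\|M\xi\|^2-\|M\|_F^2\big|\le Ch(h+d).\tag{9}$$
In particular, $\mathrm E\sup\|M\xi\|\le C(d+\gamma_2(\mathcal M))$.

Next, let $F$ be a function of an array $(\langle Z,Y(A)\rangle)$, indexed by pairs of Hermitian matrices, that is 1-Lipschitz for the supremum norm. Its gradient in $\Phi$ has norm at most $2\sup\|Z\Phi A\|_F$. This supremum is $\eta$-Lipschitz in $\Phi$, where $\eta=\sup\|Z\|\|A\|$. Gaussian concentration and the inequality $\|F-\mathrm EF\|_{L^p}\le C\sqrt p\,\|\nabla F\|_{L^p}$ [22] give
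$$|F-\mathrm EF|\le Cu\big(\mathrm E\sup\|Z\Phi A\|_F+\eta u\big)\tag{10}$$
with probability at least $1-e^{-u^2}$.

**Lemma 3.** *Let $X_{ij}=\langle Z_j,Y(A_i)\rangle$ have at most $e^{a^2}$ entries, with $a\ge1$. Suppose that the $A_i$ and $Z_j$ are Hermitian, have Frobenius norm at most one, and satisfy $\|Z_j\|\|A_i\|\le\eta\le1/a$. Let $X^G$ be the centered Gaussian array with the same covariance, namely $\langle A_i,A_{i'}\rangle\langle Z_j,Z_{j'}\rangle$. For all deterministic $m_{ij}$,*
$$\Big|\mathrm E\min_i\max_j(X_{ij}+m_{ij})-\mathrm E\min_i\max_j(X^G_{ij}+m_{ij})\Big|\le Ca\sqrt{\eta a}.$$

*Proof.* The function $f(x)=-\beta^{-1}\log\sum_i(\sum_je^{\beta x_{ij}})^{-1}$ is within $a^2/\beta$ of the min-max. The absolute values of its second derivatives sum to at most $4\beta$. Gaussian integration by parts gives
$$\mathrm E[X_{ij}\varphi(X)]=\sum_{i',j'}\mathrm E[\Gamma_{ij,i'j'}\,\partial_{i'j'}\varphi(X)],\qquad\Gamma_{ij,i'j'}=\operatorname{Re}\langle Z_j\Phi A_i,Z_{j'}\Phi A_{i'}\rangle .$$
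Differentiating $\mathrm Ef(\sqrt tX+\sqrt{1-t}X^G+m)$ shows that its endpoint values differ by at most $2\beta\,\mathrm E\max|\Gamma-\mathrm E\Gamma|$.

Each entry of $\Gamma$ is a quadratic form in $\Phi$ with Frobenius norm at most $\eta$ and operator norm at most $\eta^2$. The Hanson–Wright inequality bounds the expected maximum by $C(\eta a+\eta^2a^2)\le C\eta a$. Now optimize over $\beta$. ∎

### B. Matrices of Small Operator Norm

By (1) and the majorizing measure theorem [19], $\mathcal T$ has partitions $\mathcal P_j$ with at most $2^{2^j}$ parts such that
$$\sum_j2^{j/2}\operatorname{diam}_F\mathcal P_j(A)\le CK\qquad\text{for all }A\in\mathcal T,$$
where $\mathcal P_j(A)$ is the part containing $A$. For each $A$, one of the first $\lceil C/\varepsilon\rceil$ indices with $2^{j/2}\ge K/\varepsilon$ contributes at most $\varepsilon K$. Group the matrices by this index and put $\nu=2^{j/2}/K$. Then $\mathcal T$ is a union of at most $C/\varepsilon$ *classes*, each with the following property:

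**(P)** The set is covered by at most $e^{\nu^2K^2}$ parts of Frobenius diameter at most $\varepsilon/\nu$, where $1/\varepsilon\le\nu\le\nu_0(\varepsilon)$.

**Lemma 4.** *There is $\theta=\theta(\varepsilon)\in(0,1)$ such that the following holds for large $K/\gamma^4$. Let $\mathcal F$ be a set of Hermitian matrices with property (P) and $\gamma_2(\mathcal F)\le C\gamma$. Suppose that, for some $b\ge0$,*
$$\|A\|\le2\theta/\sqrt K,\qquad b\le\|A\|_F\le\min\{1,b+1/K\}\qquad(A\in\mathcal F).$$
*Form $Y$ with $K_2\le K$ Gaussian rows. Let $B,Z_0$ be Hermitian of size $K_2$, with $\|Z_0\|_F\le1$ and $\|Z_0\|\le C/\sqrt{\varepsilon K}$. Let $\mathcal Z$ be the set of unitary conjugates of $Z_0$. Then, for every bounded function $\zeta$ on $\mathcal F$,*
$$\begin{aligned}\mathrm E\inf_{A\in\mathcal F}\max_{Z\in\mathcal Z}\big[\zeta(A)+\langle Z,B+Y(A)\rangle\big]\ge{}&\mathrm E\max_{Z\in\mathcal Z}\langle Z,B+bH\rangle\\&+\mathrm E\inf_{A\in\mathcal F}\big[\zeta(A)+\langle Z_0,Y(A)\rangle\big]-C\varepsilon(K+\|B\|_F),\end{aligned}$$
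*where $H$ is standard Gaussian in the space of Hermitian matrices of size $K_2$.*

*Proof.* Pick a point $A_i$ in each part $\mathcal F_i$. Pick an $\varepsilon$-net $\{Z_j\}$ of $\mathcal Z$ that contains $Z_0$ and has at most $(3/\varepsilon)^{K^2}$ points. There are at most $e^{a^2}$ pairs $(i,j)$, where $a=2\nu K$. All products of operator norms below are at most $\eta=C\theta/(\sqrt\varepsilon K)$. Choose $\theta$ so that $\eta a\le(\varepsilon/\nu_0)^2$ for every $\nu\le\nu_0$.

Let
$$D_{ij}=\inf_{A\in\mathcal F_i}\big[\zeta(A)+\langle Z_j,Y(A-A_i)\rangle\big].$$
By unitary invariance, $m_i=\mathrm ED_{ij}$ does not depend on $j$. By (9),
$$\mathrm E\sup_{A\in\mathcal F_i}\|Z_j\Phi(A-A_i)\|_F\le C(\varepsilon/\nu+\|Z_0\|\gamma)\le C\varepsilon/\nu .$$
Then (10) and a union bound give
$$\mathrm E\max_{i,j}|D_{ij}-m_i|\le Ca(\varepsilon/\nu+\eta a)\le C\varepsilon K.\tag{11}$$
By (11) and Lemma 3, the left side of the claim is at least
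$$\mathrm E\min_i\max_j\big[m_i+\langle Z_j,B\rangle+X^G_{ij}\big]-C\varepsilon K .$$

Gordon's comparison theorem [12] states that, with any deterministic offsets, the min-max of $X^G_{ij}+\|A_i\|_F\|Z_j\|_F\,g$ stochastically dominates that of
$$\|Z_j\|_F\langle G,A_i\rangle+\|A_i\|_F\langle H,Z_j\rangle .$$
Here $g,G,H$ are independent standard Gaussians in the appropriate spaces. Dropping $g$ and replacing $\|A_i\|_F$ by $b$ costs at most $2$ in expectation. The resulting min-max separates as
$$\mathrm E\max_j\langle Z_j,B+bH\rangle+\mathrm E\min_i\big[m_i+\|Z_0\|_F\langle G,A_i\rangle\big].$$

Replacing the net by $\mathcal Z$ changes the first term by at most $\varepsilon(\|B\|_F+K)$. For the second term, apply Lemma 3 with the single matrix $Z_0$, and then (11). It is within $C\varepsilon K$ of $\mathrm E\min_i[D_{i0}+\langle Z_0,Y(A_i)\rangle]$, which is the required expected infimum. ∎

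### C. Decomposition

Let $\tau=\varepsilon\theta^2/\sqrt K$, and take an operator-norm $\tau$-net of $\mathcal B$ as in (8). For a net point $A_0$, let $P$ project onto its eigenvectors with eigenvalues of modulus above $\theta/\sqrt K$. Then $\operatorname{rank}P\le K/\theta^2$. Put $P^\perp=I-P$.

If $A\in\mathcal T$ and $\Delta=A-A_0$ has $\|\Delta\|\le\tau$, write $A=A_h+A'+R$, where
$$A_h=PA_0P,\qquad A'=P^\perp AP^\perp,\qquad R=P\Delta P+P\Delta P^\perp+P^\perp\Delta P .$$
Then $\|A'\|\le2\theta/\sqrt K$ and $\|R\|_F\le2\varepsilon$, so
$$\big(\|A_h\|_F^2+\|A'\|_F^2\big)^{1/2}\ge\|A\|_F-2\varepsilon.\tag{12}$$

Divide $\mathcal T$ into *cells*. On each cell, the class and the net point are fixed, $\|A'\|_F\in[b,b+1/K]$, and $\operatorname{tr}A'\in[c,c+1]$. Since $|\operatorname{tr}A'|\le\sqrt L$, there are at most $e^{u^2/2}$ cells and net points, where $u$ is $\gamma\sqrt K$ times a constant depending on $\varepsilon$. Note that $u\gamma=o(K)$ and $u=o(K^{3/4})$.

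On a cell, put $B=\Phi A_h\Phi^H+cI$. Then
$$\|\Phi A\Phi^H\|_F\ge\|B+Y(A')\|_F-\|\Phi R\Phi^H\|_F-\sqrt K.\tag{13}$$

### D. The Large Eigenvalues

We claim that, with probability $1-o(1)$, every cell satisfies
$$\|B\|_F\ge K\|A_h\|_F-C\varepsilon K.\tag{14}$$

Take $m=\lceil1/\varepsilon\rceil$ disjoint groups $\Phi_j$ of $k=\lfloor K/m\rfloor$ rows. Since $\|A_h-A_0\|\le\theta/\sqrt K$, (7) gives $\gamma_2(\{A_h\})=O(\gamma)$. Apply (9) with deviation parameter $K^{1/4}$. The matrices $D=A_h\Phi_j^H/\sqrt k$ then satisfy $\|D\|_F^2=\|A_h\|_F^2+o(1)$ uniformly.

For fixed $M$, the standard bound $\|M\Phi_j^H\|\le C(\|M\|_F+\|M\|(\sqrt k+u))$ fails with probability at most $e^{-2u^2}$. A union bound over pairs of net points gives
$$\|D-\tilde D\|=O\big(K^{-1/2}+\gamma\|A_h-\tilde A_h\|\big).$$
By (7), $\gamma_2(\{D\})=O(\gamma^2)=o(\sqrt K)$. Applying (9) again, conditionally on $\Phi_j$, yields
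$$\|\Phi_iA_h\Phi_j^H\|_F^2=k^2\big(\|A_h\|_F^2+o(1)\big)\qquad(i\ne j).$$
These $m(m-1)$ blocks are unaffected by $cI$. Summing over them proves (14).

### E. The Remainder

Fix a cell and put $\Xi=\Phi P$. By Gaussian concentration, except with probability $Ce^{-u^2}$,
$$\|\Xi\|=O(u),\qquad\|\Xi\|_F\le CK/\theta,\qquad\|\Xi\|_{4}\le CK^{3/4}/\theta,$$
where $\|\cdot\|_4$ is the Schatten 4-norm. Hence $\|\Xi\Delta\Xi^H\|_F\le\tau\|\Xi\|_4^2\le C\varepsilon K$.

The matrix $P^\perp\Phi^H$ is independent of $\Xi$. Apply (9) to the maps $X\mapsto\Xi\Delta P^\perp X$ on $L\times K$ matrices. Here
$$d\le\sqrt K\,\tau\|\Xi\|_F\le C\varepsilon K,\qquad h\le C\|\Xi\|(\gamma+u\tau)=o(K).$$
Thus, except with probability $Ce^{-u^2}$,
$$\|\Phi R\Phi^H\|_F\le C\varepsilon K\qquad\text{throughout the cell}.\tag{15}$$

### F. Conclusion of the Proof

Fix a cell. The matrix $B$ depends only on $\Phi P$, while the process $Y(A')$ depends only on $\Phi P^\perp$. Condition on $B$. By unitary invariance, assume that $B=B_1\oplus B_2$ is diagonal, with the $\lceil\varepsilon K\rceil$ eigenvalues of largest modulus in $B_1$. Then $\|B_2\|\le\|B\|_F/\sqrt{\varepsilon K}$.

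Let $K_2$ be the size of $B_2$. Let $\Lambda$ be the diagonal matrix of the expected ordered eigenvalues of $B_2+bH$. Each eigenvalue is $b$-Lipschitz in $H$, so its variance is at most $b^2$. Therefore
$$\|\Lambda\|_F^2\ge\|B_2\|_F^2+b^2(K_2^2-K_2),\qquad\|\Lambda\|\le\|B_2\|+Cb\sqrt K .$$
Consequently,
$$t:=\|B_1\oplus\Lambda\|_F\ge(1-2\varepsilon)\big(\|B\|_F^2+b^2K^2\big)^{1/2}.$$
If $t=0$, the bound (16) below is trivial. Otherwise put $Z_*=B_1/t$ and $Z_0=\Lambda/t$, so that $\|Z_0\|\le C/\sqrt{\varepsilon K}$. With $\mathcal Z$ as in Lemma 4 and $A$ ranging over the cell, define
$$F=\inf_A\max_{Z\in\mathcal Z}\langle Z_*\oplus Z,\,B+Y(A')\rangle\le\inf_A\|B+Y(A')\|_F .$$

The two diagonal blocks of $Y(A')$ come from independent groups of rows $\Phi_{(1)},\Phi_{(2)}$. Condition on the first group and apply Lemma 4 to $\mathcal F=\{A'\}$, taking the contribution of the first block as $\zeta$. Aligning eigenvectors gives $\mathrm E\max_Z\langle Z,B_2+bH\rangle=\langle Z_0,\Lambda\rangle$. Hence
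$$\mathrm EF\ge t+\mathrm E\inf_A\langle Z_*\oplus Z_0,Y(A')\rangle-C\varepsilon(K+\|B\|_F).$$
For a fresh Gaussian sampler, $Y(A')=\mathrm E[Y(A)\mid\Phi P^\perp]$. Since $Z_*\oplus Z_0$ is diagonal with unit Frobenius norm, Jensen's inequality shows that the expected infimum is at least $-W$.

To apply (10), note that
$$\|(Z_*\oplus Z)\Phi A'\|_F\le\|Z_*\Phi_{(1)}A'\|_F+\|Z_0\|\,\|\Phi_{(2)}A'\|_F .$$
By (9), the expected supremum is $O(\gamma)$. Also $\eta\le2\theta/\sqrt K$. Thus $|F-\mathrm EF|=O(\gamma^2\sqrt K)=o(K)$, except with probability $e^{-u^2}$. Outside that event,
$$\inf_A\|B+Y(A')\|_F\ge(1-C\varepsilon)\big(\|B\|_F^2+b^2K^2\big)^{1/2}-W-C\varepsilon K.\tag{16}$$

A union bound makes (15) and (16) valid on all cells with probability $1-o(1)$. Combining (12)–(16) gives
$$\|\Phi A\Phi^H\|_F\ge K\|A\|_F-W-C\varepsilon K\qquad\text{for all }A\in\mathcal T,$$
as required. ∎

## References

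[1] D. Romero, R. López-Valcarce and G. Leus, "Compression limits for random vectors with linearly parameterized second-order statistics," *IEEE Trans. Inf. Theory*, vol. 61, 2015; arXiv:1311.0737.

[2] B. Ottersten, P. Stoica and R. Roy, "Covariance matching estimation techniques for array signal processing applications," *Digital Signal Process.*, vol. 8, 1998.

[3] S. P. Chepuri and G. Leus, "Graph sampling for covariance estimation," *IEEE Trans. Signal Inf. Process. Netw.*, vol. 3, 2017.

[4] G. Dasarathy, P. Shah, B. N. Bhaskar and R. Nowak, "Sketching sparse matrices," arXiv:1303.6544.

[5] A. Fengler, S. Haghighatshoar, P. Jung and G. Caire, "Non-Bayesian activity detection, large-scale fading coefficient estimation, and unsourced random access with a massive MIMO receiver," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[6] N. Amsel *et al.*, "Query efficient structured matrix learning," arXiv:2507.19290.

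[7] J. Brakensiek, M. Dhar, J. Gao, S. Gopi and Z. Zhang, "Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes," preprint, 2024.

[8] A. Cohen and G. Moshkovitz, "Structure vs. randomness for bilinear maps," *Discrete Analysis*, 2022.

[9] B. Ådlandsvik, "Varieties with an extremal number of degenerate higher secant varieties," *J. Reine Angew. Math.*, vol. 392, 1988.

[10] A. Taveira Blomenhofer and A. Casarotti, "Nondefectivity of invariant secant varieties," arXiv:2312.12335.

[11] L. Gurvits, "Classical complexity and quantum entanglement," *J. Comput. Syst. Sci.*, vol. 69, 2004.

[12] Y. Gordon, "On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$," *Lecture Notes in Math.*, vol. 1317, 1988.

[13] G. Peccati and N. Turchi, "The discrepancy between min-max statistics of Gaussian and Gaussian-subordinated matrices," *Stochastic Process. Appl.*, vol. 158, 2023.

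[14] T. Misiakiewicz and G. G. Wen, "The sharp SAT/UNSAT phase transition in random ellipsoid fitting," arXiv:2608.10184.

[15] F. Koehler and Y. Sohn, "Universality and sharp thresholds for ellipsoid fitting," arXiv:2608.27372.

[16] H. Flanders, "On spaces of linear transformations with bounded rank," *J. London Math. Soc.*, vol. 37, 1962.

[17] R. Meshulam, "On the maximal rank in a subspace of matrices," *Quart. J. Math.*, vol. 36, 1985.

[18] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, vol. 12, 2012.

[19] M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, Springer, 2014.

[20] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[21] F. Krahmer, S. Mendelson and H. Rauhut, "Suprema of chaos processes and the restricted isometry property," *Comm. Pure Appl. Math.*, vol. 67, 2014.

[22] G. Pisier, "Probabilistic methods in the geometry of Banach spaces," *Lecture Notes in Math.*, vol. 1206, 1986.
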